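\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Lemma*}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Kbar}{{\overline K}}
\newcommand\defn[1]{{\bf #1}}

\begin{document}

\title[A Schubert problem that is never fully real]
{Complete quadrics, cross-ratios,\\ and a Schubert problem that is never fully real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Vakil, every Schubert problem on a Grassmannian has an
  instance whose solutions are all real. We show that this fails for
  Schubert's other calculus, that of complete quadrics. Our example imposes
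  four Schubert conditions on degenerate complete quadrics in $\PP^8$. It has
  $48$ solutions, and for general real flags either $0$ or $16$ of them are
  real. Over any field of characteristic zero, the solutions generate
  $\sqrt{-1}$. We deduce that the largest possible proportion of real
  solutions can be exponentially small in the dimension, and extend the
  example to split symmetric varieties of every classical type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Overview}\label{sec:overview}

Let $G$ be a split connected reductive group over $\QQ$, and $Y$ a homogeneous
$G$-variety on which a Borel subgroup $B$ has finitely many orbits.
A \defn{Schubert variety} in $Y$ is the closure of a $B$-orbit, and a
\defn{Schubert problem} is a list of Schubert varieties whose codimensions
add up to $\dim Y$. An \defn{instance} of the problem is a choice of one
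$G$-translate of each, and its \defn{solutions} are the common points of the
translates. The problem is \defn{fully real} if some general real instance
has only real solutions.

Fulton \cite{Fulton} asked how many solutions of an enumerative problem can
be real. We recall some answers, in three settings.

\begin{enumerate}
\item {\em Grassmannians.} Every Schubert problem is fully real
  \cite{Vakil}, and there are explicit real instances \cite{MTV}.
\item {\em Flag manifolds.} Sottile \cite{Sottile} proved full reality for
  several families of problems. He also found instances on Lagrangian
  Grassmannians with no real solutions. (This does not prevent another
  instance of the same problem from being entirely real.)
\item {\em Complete quadrics.} A \defn{complete quadric of type}
  $(n_1,\ldots,n_r)$ is a flag $0=N_0\subset N_1\subset\cdots\subset N_r=V$
  with $\dim N_j/N_{j-1}=n_j$, together with a nondegenerate quadratic form,
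  up to scale, on each $N_j/N_{j-1}$. Each type is one $GL(V)$-orbit in the
  wonderful compactification of the space of smooth quadrics \cite{DP}.
  All $3264$ conics tangent to five conics can be real \cite{RTV}, and the
  corresponding question for Schubert's counts of quadric surfaces is
  studied in \cite{BFS}.
\end{enumerate}

We show that Vakil's theorem has no analogue in the third setting.

Let $\dim V=9$, and let $\calO$ be the variety of complete quadrics of type
$(3,3,3)$. A point of $\calO$ is a flag $N_1\subset N_2$ with a smooth conic
$C_j$ in each of the three planes $\PP(\Pi_j)$, where $\Pi_j:=N_j/N_{j-1}$.
The \defn{trace} on $\Pi_j$ of a subspace $E\subseteq V$ is the image of
$E\cap N_j$. We read the indices $1,2,3$ cyclically in the expressions $j+1$
and $j+2$; the index $0$ is separate from them.

The \defn{data} of our problem are four partial flags,
$$
\begin{array}{lcccc}
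  \text{subspaces:} & E_0, & H_3\subset E_1, & H_1\subset E_2, & H_2\subset E_3 \\
  \text{dimensions:}\qquad & \quad 3\quad & \quad 1,\ 5\quad
     & \quad 4,\ 5\quad & \quad 2,\ 5.\quad
\end{array}
$$
We ask for the points of $\calO$ such that, for each $j\in\{1,2,3\}$,
\begin{itemize}
\item[(P)] the traces of $E_0$ and $E_j$ on $\Pi_j$ are points of $C_j$;
\item[(L)] the traces of $E_{j+1}$ and $E_{j+2}$ are lines tangent to $C_j$;
\item[(H)] $H_j\cap N_j$ has dimension one and is not in $N_{j-1}$, and the
  resulting point of $\PP(\Pi_j)$ lies on $C_j$.
\end{itemize}

\begin{Theorem}\label{thm:main}
  These conditions define a Schubert problem on $\calO$ with $48$ solutions.
  \begin{enumerate}
  \item A general real instance has either $0$ or $16$ real solutions, and
    both numbers occur. No real instance has more than $16$ real transverse
    solutions.
  \item Let $K$ be a field of characteristic zero. There is a general
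    instance over $K$ with all its solutions defined over $K$ if and only if
    $-1$ is a square in $K$.
  \end{enumerate}
\end{Theorem}

The theorem rests on two lemmata. The first locates the flag
$N_1\subset N_2$.

\begin{Lemma*}[The flag lemma]
  For general data there is a decomposition
  $$ V = X_1\oplus X_2\oplus X_3\oplus R_1\oplus R_2\oplus R_3, $$
  compatible with each $E_a$, in which $R_j=E_{j+1}\cap E_{j+2}$ has
  dimension one and $X_i$ has dimension two. The $E_a$ cut out four distinct
  points of $\PP(X_i)$, with cross-ratio $\lambda_i$, and the $\lambda_i$ are
  distinct. Exactly six flags have traces of the dimensions required in
  {\rm (P)} and {\rm (L)}. They are
  $$ N^\sigma_j := \bigoplus_{k\leq j}\left(X_{\sigma(k)}\oplus R_k\right),
  \qquad \sigma\in S_3. $$
\end{Lemma*}

\noindent The second locates the conics. Put
$$ D_1(\lambda):=\lambda,\qquad D_2(\lambda):=\lambda(\lambda-1),\qquad
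   D_3(\lambda):=1-\lambda. $$

\begin{Lemma*}[The conic lemma]
  For general data, each $\sigma$, and each $j$, exactly two conics $C_j$
  satisfy {\rm (P)}, {\rm (L)} and {\rm (H)} for the flag $N^\sigma$. Suppose
  that the data and the $X_i$ are defined over $K$. If
  $D_j(\lambda_{\sigma(j)})$ is a square in $K$ then both conics are defined
  over $K$, and otherwise neither is.
\end{Lemma*}

Thus each $\Pi_j$ tests the sign of one cross-ratio. As $\sigma$ varies, every
cross-ratio meets all three tests, and none can pass them all, because
\begin{equation}\label{eqn:product}
  D_1(\lambda)\,D_2(\lambda)\,D_3(\lambda) = -\lambda^2(1-\lambda)^2. \tag{$*$}
\end{equation}

In \S\ref{sec:conditions} we check that the conditions are Schubert
conditions. The lemmata are proved in \S\ref{sec:flags} and
\S\ref{sec:conics}, and the theorem in \S\ref{sec:count}.
In \S\ref{sec:versus} we compare with the multiplicity-free degenerations of
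\cite{Knutson,Vakil}. In \S\ref{sec:higher} we construct problems with $48^k$
solutions, at most $16^k$ of them real, and treat other symmetric varieties.

Our quadrics are degenerate, and the argument needs them to be. We do not
decide whether every Schubert problem on smooth quadrics is fully real, nor
whether every Schubert problem on the flag manifolds of $GL_n$ is.

\section{The Schubert conditions $(\Omega_a)$}\label{sec:conditions}

Until \S\ref{sec:count}, the geometry takes place over an algebraically
closed field $\Kbar$ of characteristic zero. The group $GL(V)$ acts
transitively on $\calO$, and $\dim\calO=27+3\cdot 5=42$. As an orbit in a
spherical variety, $\calO$ has finitely many $B$-orbits \cite{Brion}. So the
closure of any irreducible $B$-stable subvariety of $\calO$ is a Schubert
variety.

For $a\in\{0,1,2,3\}$, let $\Omega_a\subset\calO$ be the locally closed set
defined by those parts of (P), (L), (H) that mention the partial flag
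containing $E_a$.

\begin{Proposition}\label{prop:schubert}
  The closures $\overline\Omega_0,\ldots,\overline\Omega_3$ are translates of
  Schubert varieties, of codimensions $9,8,11,14$. For general data they meet
  transversely, and only at points of $\bigcap_a\Omega_a$.
\end{Proposition}

\begin{proof}
  The set $\Omega_a$ is stable under any Borel subgroup that preserves the
  $a$th partial flag. We show that it is irreducible and find its codimension.

  Let $c_j$ be the required dimension of the trace of $E_a$ on $\Pi_j$. The
  flags $N_1\subset N_2$ with these trace dimensions form one orbit of the
  stabilizer of $E_a$, of codimension $\sum_{i<j}c_i(3-c_j)$. If $a=j+1$, then
  $\dim H_j+\dim(N_j\cap E_a)=6=\dim E_a+1$. So the first half of (H) holds on
  a nonempty open subset of that orbit.

  The set $\Omega_a$ is a fiber bundle over this irreducible base. Its fiber
  is a product of three sets of smooth conics. Each factor consists of the
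  conics through a point, or tangent to a line, or tangent to a line at a
  given point. These sets are irreducible, of codimensions $1$, $1$ and $2$.
  The last kind occurs once if $a\neq 0$ and never if $a=0$. Hence $\Omega_a$
  is irreducible, with codimension as follows.
  $$
  \begin{array}{c|c|c|c|c}
    a & (c_1,c_2,c_3) & \text{from the flag} & \text{from the conics} & \text{total}\\
    \hline
    0 & (1,1,1) & 6 & 3 & 9\\
    1 & (1,2,2) & 4 & 4 & 8\\
    2 & (2,1,2) & 7 & 4 & 11\\
    3 & (2,2,1) & 10 & 4 & 14
  \end{array}
  $$
  The totals add up to $42$.

  Kleiman's theorem \cite{Kleiman} says that general translates of
  subvarieties of a homogeneous space meet in the expected dimension. In
  characteristic zero they meet transversely along their smooth loci. Apply
  this to the $\overline\Omega_a$, and again with one of them replaced by its
  singular locus or by $\overline\Omega_a\setminus\Omega_a$.
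\end{proof}

\section{The flags $(N^\sigma)$}\label{sec:flags}

A \defn{quadruple} is a vector space with four subspaces numbered $0,1,2,3$.
A \defn{morphism} of quadruples is a linear map that takes each subspace into
the one with the same number. We need two kinds of quadruple.
\begin{itemize}
\item For $\lambda\neq0,1$, let $X(\lambda)$ be $\Kbar^2$ with the subspaces
  spanned by
  $$ v_0=(0,1),\qquad v_1=(1,0),\qquad v_2=(1,\lambda),\qquad v_3=(1,1). $$
  This fixes our convention for the cross-ratio.
\item For $j\in\{1,2,3\}$, let $R(j)$ be $\Kbar$, with subspaces $0$ and $j$
  zero and subspaces $j+1$ and $j+2$ the whole space.
\end{itemize}

The results of this section are special cases of the classification of
quadruples by Gelfand and Ponomarev \cite{GP}. The idea of using such a
decomposition to make a Schubert problem whose solutions are sums of the
summands is due to Derksen (see \cite{Vakil}). We give direct proofs.

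\begin{Lemma}\label{lem:hom}
  Every endomorphism of $X(\lambda)$ or $R(j)$ is a scalar. Every morphism
  between two different quadruples in this list is zero.
\end{Lemma}

\begin{proof}
  A morphism $X(\lambda)\to X(\mu)$ preserves the spans of $v_0,v_1,v_3$, so
  it is a scalar $c$. Subspace $2$ then gives $c(\lambda-\mu)=0$.
  The image of a morphism $R(j)\to X(\lambda)$ lies in
  $\langle v_{j+1}\rangle\cap\langle v_{j+2}\rangle=0$.
  A morphism $X(\lambda)\to R(j)$ kills $v_0$ and $v_j$, which span.
  For $j\neq k$, subspace $k$ is everything in $R(j)$ and zero in $R(k)$, so
  every morphism $R(j)\to R(k)$ vanishes.
\end{proof}

For distinct $\lambda_1,\lambda_2,\lambda_3\neq 0,1$, put
$$ M(\lambda_1,\lambda_2,\lambda_3) :=
   \bigoplus_{i=1}^3 X(\lambda_i)\ \oplus\ \bigoplus_{j=1}^3 R(j). $$
This has dimension $9$, and its subspaces have dimensions $3,5,5,5$.

\begin{Lemma}\label{lem:generic}
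  A general quadruple of these dimensions is isomorphic to some
  $M(\lambda_1,\lambda_2,\lambda_3)$.
\end{Lemma}

\begin{proof}
  Consider the map
  $(g,\lambda_1,\lambda_2,\lambda_3)\mapsto g\cdot M(\lambda_1,\lambda_2,\lambda_3)$,
  where $g\in GL_9$. Its source has dimension $84$. Its target
  $Gr(3,9)\times Gr(5,9)^3$ is irreducible of dimension $78$. By lemma
  \ref{lem:hom}, the isomorphism class of $M(\lambda_1,\lambda_2,\lambda_3)$
  determines the $\lambda_i$ up to order, and its automorphism group is a
  torus of dimension $6$. So the nonempty fibers have dimension $6$, and the
  map is dominant.
\end{proof}

For a subspace $N$ of a quadruple with subspaces $E_a$, define the
\defn{excess}
$$ e(N) := \sum_{a=0}^3 \dim(N\cap E_a)\ -\ 2\dim N. $$

\begin{Lemma}\label{lem:excess}
  Let $M$ be a direct sum of distinct quadruples of the forms $X(\lambda)$ and
  $R(j)$. Then $e(N)\leq0$ for every subspace $N\subseteq M$. Equality holds
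  exactly when $N$ is a sum of some of the given summands.
\end{Lemma}

\begin{proof}
  Each summand has excess $0$, and so does any sum of summands. A
  one-dimensional subspace of $X(\lambda)$ has excess at most $-1$. This
  proves the lemma when there is one summand.

  In general write $M=S\oplus M'$, where $S$ is one summand, and let $N'$ be
  the projection of $N$ to $M'$. The projection $N\cap E_a\to N'\cap E_a$ has
  kernel $N\cap S\cap E_a$. By induction,
  $$ e(N)\ \leq\ e(N\cap S)+e(N')\ \leq\ 0. $$
  Suppose that $e(N)=0$. Then $N'$ is a sum of summands, $N\cap S$ is $0$ or
  $S$, and each projection $N\cap E_a\to N'\cap E_a$ is onto. If $N\cap S=S$
  then $N=S\oplus N'$. If $N\cap S=0$ then $N$ is the graph of a linear map
  $N'\to S$, and the surjectivity says that this map is a morphism. It
  vanishes by lemma \ref{lem:hom}, so $N=N'$.
\end{proof}

\begin{proof}[Proof of the flag lemma]
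  Lemma \ref{lem:generic} gives the decomposition, with
  $X_i\cong X(\lambda_i)$ and $R_j\cong R(j)$. Suppose a flag has traces of
  the required dimensions. On each $\Pi_j$ these dimensions add up to $6$, so
  $e(N_1)=e(N_2)=0$. By lemma \ref{lem:excess}, $N_1$ and $N_2$ are sums of
  summands, and each $\Pi_j$ is identified with a sum of summands.

  The trace of $E_0$ on $\Pi_j$ has dimension one. So $\Pi_j$ involves exactly
  one $X_i$, and therefore exactly one $R_k$. The trace of $E_j$ also has
  dimension one, which forces $k=j$. Thus the flag is some $N^\sigma$.
  Conversely, each $N^\sigma$ has the required trace dimensions.
\end{proof}

\section{The conics $(C_j)$}\label{sec:conics}

We first say how general the $H_j$ must be. For the flag $N^\sigma$, identify
$\Pi_j$ with $X_{\sigma(j)}\oplus R_j$. The trace of $E_{j+1}$ is then
$\langle v_{j+1}\rangle\oplus R_j$. We require, for every $\sigma$ and $j$,
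that $H_j\cap N_j^\sigma$ have dimension one, and that its image in $\Pi_j$
be spanned by a vector
$$ h=v_{j+1}+r,\qquad 0\neq r\in R_j. $$
This is an open condition on $H_j\subset E_{j+1}$. It is not vacuous, since
any one-dimensional subspace of $E_{j+1}\cap N_j^\sigma$ can occur as
$H_j\cap N_j^\sigma$. So it holds for general data.

The next normal form is classical, as is the square root that it leads to.

\begin{Lemma}\label{lem:chord}
  Let $x,y$ be independent linear forms on a three-dimensional space. The
  smooth conics tangent to both $x=0$ and $y=0$ are the conics $xy=L^2$, where
  $L$ is a linear form independent of $x$ and $y$. The conic determines $L$ up
  to sign.
\end{Lemma}

\begin{proof}
  The two points of tangency are distinct. Each tangent line meets the conic
  only once, so neither point is $\{x=y=0\}$. Let $L=0$ be the line joining
  them; then $x,y,L$ are coordinates. The equation of the conic restricts to a
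  multiple of $L^2$ on $x=0$ and on $y=0$. So it is $\alpha xy-\beta L^2$, and
  $\alpha\beta\neq0$ by smoothness. Rescaling $L$ gives the normal form, and
  the scale is unique up to sign. The converse is immediate.
\end{proof}

\begin{proof}[Proof of the conic lemma]
  Put $\lambda=\lambda_{\sigma(j)}$ and $(t_1,t_2,t_3)=(0,\lambda,1)$, so that
  $v_a=(1,t_a)$ for $a=1,2,3$. Then
  $$ D_j(\lambda)=(t_j-t_{j+1})(t_j-t_{j+2}). $$
  Let $\ell_a$ be the linear form on $\Pi_j=X(\lambda)\oplus R_j$ that sends
  $(\xi,\eta)\in X(\lambda)$ to $\eta-t_a\xi$ and vanishes on $R_j$. The lines
  in (L) are $\ell_{j+1}=0$ and $\ell_{j+2}=0$. By lemma \ref{lem:chord}, the
  smooth conics satisfying (L) are
  $$ \ell_{j+1}\,\ell_{j+2}=L^2,\qquad L(r)\neq0. $$

  We have $\ell_a(v_0)=1$ and $\ell_a(v_j)=t_j-t_a$. So (P) says that
  $L(v_0)^2=1$ and $L(v_j)^2=D_j(\lambda)$. Since $\ell_{j+1}(h)=0$, condition
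  (H) says that $L(h)=0$. Fix the sign of $L$ by taking $L(v_0)=1$. The
  conditions become
  $$ L(v_0)=1,\qquad L(v_j)=\delta,\qquad L(h)=0,
     \qquad\text{where }\delta^2=D_j(\lambda). $$
  As $v_0,v_j,h$ is a basis and $D_j(\lambda)\neq0$, there are exactly two such
  forms $L$.

  We must check that $L(r)\neq0$. From $v_{j+1}=v_j+(t_{j+1}-t_j)v_0$ we get
  $$ L(r)=-L(v_{j+1})=t_j-t_{j+1}-\delta. $$
  If this were zero, squaring would give $t_j-t_{j+1}=t_j-t_{j+2}$, which is
  false. So we have two distinct smooth conics.

  Now let the data and the $X_i$ be defined over $K$. Then $\lambda\in K$, and
  the isomorphism $X_{\sigma(j)}\cong X(\lambda)$ and the vector $h$ can be
  taken over $K$. The Galois group of $\Kbar/K$ therefore permutes the two
  conics as it permutes the two values of $\delta$.
\end{proof}

\section{Counting the real solutions}\label{sec:count}

\begin{Proposition}\label{prop:field}
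  Take general data defined over a field $K$ of characteristic zero.
  \begin{enumerate}
  \item If some $X_i$ is not defined over $K$, then no solution is.
  \item The smallest extension of $K$ over which all solutions are defined is
    $$ K\left(\sqrt{-1},\ \sqrt{\lambda_i},\ \sqrt{1-\lambda_i}\ :\ i=1,2,3\right). $$
  \end{enumerate}
\end{Proposition}

\begin{proof}
  By lemma \ref{lem:excess}, the $X_i$ are the only two-dimensional subspaces
  of excess zero that meet $E_0$ nontrivially. So an element of the Galois
  group of $\Kbar/K$ permutes them, by some $\pi\in S_3$. It fixes each $R_j$,
  hence takes $N^\sigma$ to $N^{\pi\sigma}$. If $\pi\neq1$ it fixes none of the
  six flags. This proves (1).

  The same element permutes the distinct numbers $\lambda_i$ by $\pi$. So the
  flags generate $K(\lambda_1,\lambda_2,\lambda_3)$. Over that field the conic
  lemma applies, and the conics generate the square roots of the
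  $D_j(\lambda_{\sigma(j)})$. Every pair $(i,j)$ occurs as $(\sigma(j),j)$, so
  we get all nine $\sqrt{D_j(\lambda_i)}$. Now (2) follows from
  (\ref{eqn:product}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  By proposition \ref{prop:schubert} and the two lemmata, we have a Schubert
  problem with $6\cdot2^3=48$ solutions.

  We will need general instances with prescribed cross-ratios. Let
  $\Lambda_1,\Lambda_2,\Lambda_3$ be infinite subsets of $\QQ$. Consider the
  quadruples $g\cdot M(\lambda_1,\lambda_2,\lambda_3)$ with $g\in GL_9(\QQ)$
  and $\lambda_i\in\Lambda_i$, together with rational subspaces $H_j$. By lemma
  \ref{lem:generic} these data are Zariski dense, so they include general
  ones.

  (1) Take general real data. If some $X_i$ is not real then no solution is,
  by proposition \ref{prop:field}(1). Otherwise the $\lambda_i$ are real. For
  each $i$, exactly one of the three numbers $D_j(\lambda_i)$ is negative,
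  namely the one with
  $$ j=b(i):=
  \begin{cases}
    1 &\text{if }\lambda_i<0\\
    2 &\text{if }0<\lambda_i<1\\
    3 &\text{if }1<\lambda_i.
  \end{cases} $$
  By the conic lemma, all $8$ solutions over $N^\sigma$ are real if
  $\sigma^{-1}(i)\neq b(i)$ for every $i$, and none is real otherwise. We count
  the permutations $\sigma^{-1}$ that avoid $b$ in this way.
  \begin{itemize}
  \item If $b$ is constant, there are none.
  \item If $b$ is a bijection, there are two, as $S_3$ has two derangements.
  \item If $b(i)=b(i')\neq b(i'')$, then $i''$ must be sent to $b(i)$, and
    $i,i'$ may take the other two values in either order. Again there are two.
  \end{itemize}
  So there are $0$ or $16$ real solutions. Taking the $\Lambda_i$ inside
  suitable intervals shows that both numbers occur.

  Real transverse solutions persist under small real perturbations of the
  data, and general data are dense among real data. So no real instance has
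  more than $16$ of them.

  (2) If all solutions are defined over $K$, then $\sqrt{-1}\in K$ by
  proposition \ref{prop:field}(2). For the converse, let each $\Lambda_i$
  consist of the numbers $\left(2s/(1+s^2)\right)^2$ with $s\in\QQ$. Then
  $\lambda_i$ and $1-\lambda_i$ are rational squares, and the field in
  proposition \ref{prop:field}(2) is $K(\sqrt{-1})$.
\end{proof}

For example, the solutions can all be $p$-adic exactly when
$p\equiv1\pmod 4$. We may also take $K$ to be the function field over $\QQ$ of
the space of data. Then proposition \ref{prop:field} shows that the Galois
group of the problem over $\QQ$ is strictly larger than its monodromy group
over $\CC$.

\section{Reality vs.\ degeneration}\label{sec:versus}

Many positive formulas in Schubert calculus come from breaking a variety into
simpler ones, each with multiplicity one. In Knutson's co-transition formula
\cite{Knutson}, a hyperplane section of a matrix Schubert variety breaks into
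matrix Schubert varieties, and repeating the step produces pipe dreams. Vakil
\cite{Vakil} breaks up an intersection of two Schubert varieties in a
Grassmannian. His steps are defined over $\RR$ and have multiplicity one, so
real solutions in the limit lift to real solutions nearby. This is how he
proves full reality.

For quadrics one expects multiplicities of $2$. These alone need not obstruct
reality, since a double point can be deformed into two real points; the
construction in \cite{RTV} makes such choices compatibly. Theorem
\ref{thm:main} shows that no such procedure works for all Schubert problems
on complete quadrics. Indeed, $-1$ is not a square in the field of real
Puiseux series, or in any iterated such field. So along every real
degeneration of general data, some solution is not real.

Our problem is assembled from fully real ones. The six flags can all be real,
and so can the two conics in any one of the planes. The failure arises because
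different solutions of the flag problem hand the same cross-ratio to different
conic problems.

This also shows what is missing for flag manifolds of $GL_n$. The flag lemma
already takes place in one. But we know no Schubert problem on such a
manifold whose reality confines a cross-ratio to an interval, as the conic
lemma does. Nor does the recent counting rule of Hodges and Yin \cite{HY}
decide reality there, since its weights are ramification indices and can exceed
one.

Enumerative problems that are not of Schubert type can fail to be fully real
for classical reasons. By Klein's theorem \cite{Klein}, at most one third of
the flexes of a general real plane curve are real.

\section{Higher dimensions, and other symmetric varieties}\label{sec:higher}

Schubert problems pass from a Levi subgroup to the whole group.

\begin{Lemma}\label{lem:induce}
  Let $P\subset G$ be a parabolic subgroup with Levi factor $L$, both defined
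  over $\QQ$. Let $Y$ be a homogeneous $L$-variety with finitely many Borel
  orbits, and fix a Schubert problem on $Y$. Then there is a Schubert problem
  on $G\times^P Y$, with one more condition, having the same number of
  solutions. The same numbers of real solutions occur for general real
  instances of the two problems.
\end{Lemma}

\begin{proof}
  Let $U$ and $U^-$ be the unipotent radicals of $P$ and of its opposite. Let
  $Z_1,\ldots,Z_s\subseteq Y$ be the Schubert varieties of the problem, stable
  under a Borel subgroup $B_L$ of $L$. Regard $Y$ as the fiber of
  $G\times^P Y\to G/P$ over the base point.

  The set $U^-Z_a\cong U^-\times Z_a$ is irreducible and stable under the Borel
  subgroup $U^-B_L$ of $G$. Its codimension is that of $Z_a$ in $Y$. The fiber
  $Y$ is stable under the Borel subgroup $UB_L$ and has codimension $\dim G/P$.
  So, up to translation, $Y$ and the closures of the $U^-Z_a$ form a Schubert
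  problem.

  After translating an instance we may assume that its first condition is $Y$
  itself. A general $g_a\in G$ factors uniquely as $u_al_au_a^-$ in $ULU^-$.
  Since $U$ acts trivially on $Y$,
  $$ g_aU^-Z_a\ \cap\ Y\ =\ l_aZ_a. $$
  By Kleiman's theorem, passing to closures adds no solutions. So the solutions
  are those of the instance $(l_aZ_a)$ on $Y$. Finally, $g_a\mapsto l_a$ is a
  projection from a product and is defined over $\QQ$. Hence general real
  instances of the new problem give general real instances of the old one, and
  every sufficiently general real instance of the old one arises.
\end{proof}

\begin{Theorem}\label{thm:higher}
  Let $n\geq9$ and $k=\lfloor n/9\rfloor$. There is a Schubert problem on
  complete quadrics in $\PP^{n-1}$, with five conditions and $48^k$ solutions,
  for which a general real instance has either $0$ or $16^k$ real solutions.
  In particular the proportion of real solutions is at most $3^{-k}$.
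\end{Theorem}

\begin{proof}
  Apply lemma \ref{lem:induce} with $G=GL_n$,
  $L=(GL_9)^k\times(GL_1)^{n-9k}$ and $Y=\calO^k$, using the four conditions
  $(\overline\Omega_a)^k$. An instance on $Y$ is a product of $k$ instances of
  the problem in theorem \ref{thm:main}. The variety $G\times^P Y$ consists of
  the complete quadrics of type $(3,\ldots,3,1,\ldots,1)$, with $3k$ threes.
\end{proof}

Complete quadrics are the type $A$ member of a family. Let $G$ be split and
adjoint, with Chevalley involution $\theta$, and let $\overline{G/G^\theta}$ be
the wonderful compactification. For each set $J$ of simple roots, there is an
orbit closure in $\overline{G/G^\theta}$ that fibers over a flag manifold $G/P$
with Levi factor of type $J$. Its fiber is the corresponding wonderful
compactification for the adjoint group of type $J$ \cite{DP}.

\begin{Theorem}
  If $G$ has type $A_n$ with $n\geq8$, or type $B_n$, $C_n$ or $D_n$ with
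  $n\geq9$, then some $G$-orbit in $\overline{G/G^\theta}$ carries a Schubert
  problem with $48$ solutions, of which a general real instance has $0$ or $16$
  real.
\end{Theorem}

\begin{proof}
  Each of these Dynkin diagrams has a subdiagram $J$ of type $A_8$. The fiber
  described above is then the variety of complete quadrics in $\PP^8$. So
  $G\times^P\calO$ is a $G$-orbit in $\overline{G/G^\theta}$, and lemma
  \ref{lem:induce} applies.
\end{proof}

\end{document}
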